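\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vlambda}{{\vec{\lambda}}}
\newcommand{\vmu}{{\vec{\mu}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\te}{\tilde{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Cyclic sieving, rotation, and a polynomial deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the cyclic sieving theorem of Fontaine and Kamnitzer for minuscule Littelmann paths, in all types. We deform the equations for an invariant tensor by a parameter $z$ and rotate their polynomial solutions. At $z=1$ this is rotation of tensor factors, and at $z=0$ it is rotation of paths, up to sign. The operator has finite order, so its trace does not depend on $z$. This replaces the use of geometric Satake or canonical bases by linear algebra and textbook facts about semisimple Lie algebras.
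\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cyclic sieving and minuscule paths}
Let $c$ be a permutation of a finite set $X$ with $c^r=1$, and let $\zeta$ be a primitive $r$-th root of unity. For a polynomial $f$, the triple $(X,c,f(q))$ exhibits the \textit{cyclic sieving phenomenon} \cite{RSW} if $c^d$ has exactly $f(\zeta^d)$ fixed points for every $d\ge0$. Rhoades \cite{R} established this phenomenon for promotion of rectangular tableaux. Fontaine and Kamnitzer \cite{FK} extended his theorem to all Lie types, in the following setting.

Let $G$ be a simply connected complex semisimple group, with Lie algebra $\fg$ and Weyl group $W$. Let $\vlambda=(\lambda_1,\dots,\lambda_m)$ be a sequence of \textit{minuscule} dominant weights, meaning that the weights of $V(\lambda_k)$ form the single orbit $W\lambda_k$. Assume that $|\vlambda|=\sum\lambda_k$ is in the root lattice, and put
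$$V(\vlambda)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_m).$$
Write $\vlambda^{(j)}$ for the cyclic shift of $\vlambda$ that begins with $\lambda_{j+1}$, and let $\sigma:V(\vlambda)\to V(\vlambda^{(1)})$ move the first tensor factor to the end.

The set $P(\vlambda)$ of \textit{minuscule Littelmann paths} consists of the sequences $\vmu=(\mu_0,\dots,\mu_m)$ of dominant weights with $\mu_0=\mu_m=0$ and $\mu_k-\mu_{k-1}\in W\lambda_k$. To \textit{rotate} a path, delete its first step and translate the rest to start at $0$. Go through the vertices in order, replacing each by its dominant $W$-conjugate and translating the later vertices with it. Finally, return to $0$. Writing $\dom$ for the dominant conjugate, the result is given by $R(\vmu)_0=R(\vmu)_m=0$ and
\begin{equation}\label{eq:R}
R(\vmu)_k=\dom\bigl(R(\vmu)_{k-1}+\mu_{k+1}-\mu_k\bigr)\qquad(0<k<m).
\end{equation}
We will see along the way that $R$ is a bijection $P(\vlambda)\to P(\vlambda^{(1)})$ and that $R^m=1$.

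Throughout, $m=r\ell$ with $\vlambda^{(\ell)}=\vlambda$, and $\zeta$ is a primitive $r$-th root of unity. The problem is to count the fixed points of the powers of $R^\ell$.

\subsection{A deformation of the invariant space}
The difficult step is to compare $R$ with the action of $\sigma$ on $V(\vlambda)^G$. The known proofs in general type do this with a basis that $\sigma$ permutes up to sign. Fontaine and Kamnitzer obtain one from the geometric Satake correspondence. Westbury \cite{W1} obtains one from Lusztig's theory of based modules \cite[28.2.9]{L}. We need no such basis, because the following weaker statement is enough to compute traces.

\begin{theorem}\label{th:deform}
There are free $\C[z]$-modules $M(\vlambda)$ of finite rank, and $\C[z]$-linear maps $T:M(\vlambda)\to M(\vlambda^{(1)})$ with $T^m=1$, that have the following specializations.
\begin{enumerate}
\item At $z=1$, $M(\vlambda)$ becomes $V(\vlambda)^G$ and $T$ becomes $\sigma$.
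\item At $z=0$, $M(\vlambda)$ becomes the vector space $\C P(\vlambda)$ with basis $P(\vlambda)$, and $T$ becomes $(-1)^{\pair{\lambda_1,2\rho^\vee}}R$.
\end{enumerate}
\end{theorem}

Here $\rho^\vee$ is half the sum of the positive coroots. The proof occupies Sections \ref{se:paths} and \ref{se:deform}. Its only inputs are Serre's presentation of $\fg$, complete reducibility and the Weyl character formula.

The idea of interpolating between the two rotations is due to Westbury \cite{W2}. He carried it out for standard rectangular tableaux, using cactus groups and seminormal representations of Hecke algebras. For other types he appealed to based modules and asked for a self-contained argument. Theorem \ref{th:deform} supplies one for all minuscule sequences.

Our formulas come from quantum groups, although we use no theorem about them. The operators $E_i,F_i$ below are the Drinfeld--Jimbo operators, $T$ is the usual rotation of quantum invariants, and Lemma \ref{le:limit} is a special case of Kashiwara's tensor product rule \cite{K} written in coordinates. A related limit, for the crystal commutor, was computed by Kamnitzer and Tingley \cite{KT} using crystal bases and the quantum Weyl group. What is new here is the short direct route: a rank count at $z=1$ and a leading coefficient computation at $z=0$.

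\subsection{The sieving polynomial}
Let $f_\vlambda(q)$ be the graded multiplicity of the trivial representation in the fusion product $V(\lambda_1)*\cdots*V(\lambda_m)$. For simply-laced $G$ this is the Kazhdan--Lusztig type polynomial of a quiver variety. We recall both descriptions in Section \ref{se:fusion}.

\begin{theorem}\label{th:trace}
The trace of $\sigma^{\ell d}$ on $V(\vlambda)^G$ is $f_\vlambda(\zeta^d)$.
\end{theorem}

This statement and its short proof are due to Fontaine and Kamnitzer. We include the proof in full. The results on current algebras that we quote serve only to match the different definitions of $f_\vlambda$, and they do not involve paths or rotation.

\subsection{Conclusion}
Together, the two theorems give the main result of \cite{FK}.

\begin{theorem}\label{th:main}
The triple $\bigl(P(\vlambda),R^\ell,q^{\pair{|\vlambda|,\rho^\vee}}f_\vlambda(q)\bigr)$ exhibits the cyclic sieving phenomenon.
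\end{theorem}

Our argument says nothing about the Satake basis itself, whose behaviour under rotation is a separate theorem of \cite{FK}.

\section{Rotation by simple roots}\label{se:paths}

\subsection{Minuscule representations}
Let $\alpha_i$ be the simple roots, $s_i$ the simple reflections and $w_0$ the longest element of $W$. Let $e_i,f_i,h_i$ be the Chevalley generators of $\fg$. We will use the following form of Serre's theorem \cite[18.3]{H}.

\begin{lemma}\label{le:serre}
Let $U$ be a finite-dimensional vector space graded by the weight lattice, and let $h_i$ act in degree $\beta$ by $\pair{\beta,\alpha_i^\vee}$. Any operators $e_i,f_i$ of degrees $\alpha_i,-\alpha_i$ with $[e_i,f_j]=\delta_{ij}h_i$ make $U$ a representation of $\fg$.
\end{lemma}

\begin{proof}
Only the Serre relations need checking. For $j\ne i$, the element $f_j$ of the finite-dimensional $\mathfrak{sl}_2$-module $\mathrm{End}(U)$ is killed by $\mathrm{ad}\,e_i$ and has weight $n=-\pair{\alpha_j,\alpha_i^\vee}$. Hence it is killed by $(\mathrm{ad}f_i)^{n+1}$. The same argument applies to $e_j$.
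\end{proof}

If $\lambda$ is minuscule, then $\pair{\nu,\alpha_i^\vee}\in\{-1,0,1\}$ for $\nu\in W\lambda$. The representation $V(\lambda)$ has a well-known basis $\{v_\nu\}_{\nu\in W\lambda}$ in which
$$e_iv_\nu=v_{\nu+\alpha_i}\ \text{ if }\pair{\nu,\alpha_i^\vee}=-1,\qquad f_iv_\nu=v_{\nu-\alpha_i}\ \text{ if }\pair{\nu,\alpha_i^\vee}=1,$$
and $e_iv_\nu$, $f_iv_\nu$ vanish otherwise. Indeed, these formulas give $[e_i,f_i]=h_i$. For $i\neq j$, each of $e_if_jv_\nu$ and $f_je_iv_\nu$ is nonzero exactly when $\pair{\nu,\alpha_i^\vee}=-1$, $\pair{\nu,\alpha_j^\vee}=1$ and $\alpha_i\perp\alpha_j$, and then they agree. So Lemma \ref{le:serre} gives a representation, which has the character of $V(\lambda)$.

For $\mu$ dominant, Weyl's character formula shows that $V(\mu)\otimes V(\lambda)$ is the sum of the $V(\mu+\nu)$ with $\nu\in W\lambda$ and $\mu+\nu$ dominant. (The other terms vanish because $\mu+\nu+\rho$ lies on a wall, where $\rho$ is half the sum of the positive roots.) By iteration,
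\begin{equation}\label{eq:dim}
\dim V(\vlambda)^G=|P(\vlambda)|.
\end{equation}

\subsection{Words and moves}
A \textit{word} of type $\vlambda$ is a sequence $x=(x_1,\dots,x_m)$ with $x_k\in W\lambda_k$. We identify it with the basis vector $v_{x_1}\otimes\cdots\otimes v_{x_m}$, of weight $\sum x_k$. For a given $i$, its \textit{heights} and its \textit{depth} are
$$H_k(x)=\pair{x_1+\cdots+x_k,\alpha_i^\vee}\quad(0\le k\le m),\qquad \varepsilon_i(x)=-\min_kH_k(x)\ge0.$$
Consecutive heights differ by at most $1$. When $\varepsilon_i(x)>0$, let $\te_ix$ be the word obtained by adding $\alpha_i$ to $x_j$, where $j$ is the first index with $H_j(x)=-\varepsilon_i(x)$. This notation applies to words of any length.

Recording a path by its steps identifies $P(\vlambda)$ with the set of words of weight $0$ whose depths all vanish. The first letter of such a word is $\lambda_1$.

Now consider pairs $(\nu,x)$, with $\nu\in W\lambda_1$ and $x$ a word of type $(\lambda_2,\dots,\lambda_m)$. A \textit{move} is a replacement
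$$(\nu,x)\longmapsto(\nu-\alpha_i,\te_ix),\qquad\text{where }\pair{\nu,\alpha_i^\vee}=1\text{ and }\varepsilon_i(x)=1.$$
The next lemma is a version of the description of rotation by raising operators, which appears in both \cite{FK} and \cite{W1}.

\begin{lemma}\label{le:moves}
Let $\vmu\in P(\vlambda)$ have word $(\lambda_1,x)$. There is a sequence of $\pair{\lambda_1,2\rho^\vee}$ moves from $(\lambda_1,x)$ to a pair $(w_0\lambda_1,x')$ such that $(x',w_0\lambda_1)$ is the word of $R(\vmu)$. In particular, $R(\vmu)\in P(\vlambda^{(1)})$.
\end{lemma}

\begin{proof}
Write $(\nu,x)$ for the current pair and $\gamma_0=0,\gamma_1,\dots,\gamma_{m-1}$ for the partial sums of $x$. We pass through stages $j=1,\dots,m-1$, maintaining at stage $j$ that
$$\gamma_k\text{ is dominant for }k<j,\qquad \gamma_k=\mu_{k+1}-\nu\text{ for }k\ge j.$$
This holds at the start. If $\gamma_j$ is dominant, go on to the next stage. Otherwise choose $i$ with $\pair{\gamma_j,\alpha_i^\vee}<0$. Since all the $\mu_k$ are dominant, this forces $\pair{\nu,\alpha_i^\vee}=1$ and $H_j(x)=-1$. It also gives $H_k(x)\ge-1$ for $k\geq j$, while $H_k(x)\ge0$ for $k<j$. So the move for $i$ is allowed, and it adds $\alpha_i$ to $\gamma_j,\dots,\gamma_{m-1}$. This preserves our conditions and replaces $\gamma_j$ by $s_i\gamma_j$.

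Each move lowers $\pair{\nu,\rho^\vee}$ by $1$, so the process stops. Stage $j$ begins with $\gamma_j=\gamma_{j-1}+\mu_{j+1}-\mu_j$ and ends with $\gamma_j$ replaced by its dominant conjugate, as in \eqref{eq:R}. At the end $-\nu=\gamma_{m-1}$ is dominant, so $\nu=w_0\lambda_1$. The number of moves is $\pair{\lambda_1-w_0\lambda_1,\rho^\vee}=\pair{\lambda_1,2\rho^\vee}$.
\end{proof}

\section{Rotation of deformed invariants}\label{se:deform}

\subsection{The deformed operators}
Choose a $W$-invariant inner product on weights such that every $(\alpha_i,\alpha_i)/2$ is a positive integer. Put $z_i=z^{(\alpha_i,\alpha_i)/2}$, so that
$$z^{(\nu,\alpha_i)}=z_i^{\pair{\nu,\alpha_i^\vee}},\qquad z^{(\alpha_i,\rho)}=z_i.$$
Let $K_iv_\nu=z^{(\nu,\alpha_i)}v_\nu$. Write $V=V(\vlambda)$, with weight spaces $V_\beta$. On $V[z,z^{-1}]$ define
$$E_i=\sum_{k=1}^mK_i^{\otimes(k-1)}\otimes e_i\otimes1^{\otimes(m-k)},\qquad
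F_i=\sum_{k=1}^m1^{\otimes(k-1)}\otimes f_i\otimes(K_i^{-1})^{\otimes(m-k)}.$$
At $z=1$ these are the actions of $e_i$ and $f_i$. We use the same symbols for any number of tensor factors.

\begin{lemma}\label{le:commute}
On vectors of weight $0$ we have $E_iF_j=F_jE_i$ for all $i,j$.
\end{lemma}

\begin{proof}
The $k$-th summand of $E_i$ commutes with the $k'$-th summand of $F_j$ when $k\ne k'$. For $k<k'$ they act on different factors. For $k>k'$ the scalars in $K_if_j=z^{-(\alpha_i,\alpha_j)}f_jK_i$ and $e_iK_j^{-1}=z^{(\alpha_i,\alpha_j)}K_j^{-1}e_i$ cancel. Therefore
$$[E_i,F_j]=\sum_kK_i^{\otimes(k-1)}\otimes[e_i,f_j]\otimes(K_j^{-1})^{\otimes(m-k)},$$
which is zero for $i\ne j$. On a minuscule representation, $(z_i-z_i^{-1})h_i=K_i-K_i^{-1}$. So $(z_i-z_i^{-1})[E_i,F_i]$ telescopes to $K_i^{\otimes m}-(K_i^{-1})^{\otimes m}$, which vanishes in weight $0$.
\end{proof}

\subsection{Leading coefficients}
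Write $u(x)$ for the coefficient of the word $x$ in a vector $u$. Call $u$ \textit{polynomial} if it lies in $V[z]$, and in that case write $\bar u$ for its value at $z=0$. The definition of $E_i$ reads
\begin{equation}\label{eq:E}
(E_iu)(y)=\sum_{k\,:\,\pair{y_k,\alpha_i^\vee}=1}z_i^{H_{k-1}(y)}\,u(y^k),
\end{equation}
where $y^k$ is the word $y$ with $\alpha_i$ subtracted from its $k$-th letter.

\begin{lemma}\label{le:limit}
Let $u$ be a polynomial vector in any tensor product of minuscule representations.
\begin{enumerate}
\item If $E_iu$ is polynomial, then $\bar u(x)=0$ when $\varepsilon_i(x)\ge2$, and $\bar u(x)=\overline{E_iu}(\te_ix)$ when $\varepsilon_i(x)=1$.
\item If $E_iu=0$, then $\bar u$ is supported on words with $\varepsilon_i=0$.
\item If $E_i^2u=0$, then $E_iu$ is polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n=\varepsilon_i(x)\ge1$. By descending induction, assume that $\bar u$ vanishes on words of depth greater than $n$. Let $y=\te_ix$, and let $j$ be the position changed, so that $x=y^j$. Then
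$$H_k(y)\ge1-n\ \ (k<j),\qquad H_{j-1}(y)=1-n,\qquad H_k(y)\ge2-n\ \ (k\ge j).$$
Multiply \eqref{eq:E} by $z_i^{n-1}$. All exponents become nonnegative, so we may set $z=0$. The terms with $k>j$ vanish because their exponents are positive. The terms with $k<j$ vanish because $H_{j-1}(y^k)=-n-1$. The term $k=j$ is $\bar u(x)$. Thus $\bar u(x)$ is the value at $z=0$ of $z_i^{n-1}(E_iu)(y)$, which proves (1). Part (2) is a special case.

(3) Take the least $N\ge0$ for which $u'=z^NE_iu$ is polynomial, and suppose that $N>0$. Then $\overline{u'}(y)\ne0$ for some word $y$. Since $E_iu'=0$, part (2) gives $\varepsilon_i(y)=0$. But then $(E_iu)(y)$ is a polynomial by \eqref{eq:E}, so $\overline{u'}(y)=0$, a contradiction.
\end{proof}

\subsection{The two specializations}
Define
$$M(\vlambda)=\{u\in V_0[z]:E_iu=0\text{ for all }i\}.$$
As a submodule of $V_0[z]$, this $\C[z]$-module $M$ is free of finite rank. If $u\in M$ vanishes at $z=a$, then $u/(z-a)\in M$. So evaluation at $a$ identifies $M/(z-a)M$ with a subspace $M_a\subseteq V_0$, whose dimension is the rank of $M$.

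\begin{proposition}\label{pr:fibres}
We have $M_1=V(\vlambda)^G$ and $M_0=\C P(\vlambda)$.
\end{proposition}

\begin{proof}
A vector of weight $0$ killed by all the $e_i$ is invariant, so $M_1\subseteq V^G$. Lemma \ref{le:limit}(2) gives $M_0\subseteq\C P(\vlambda)$. By \eqref{eq:dim}, it remains to show that the rank of $M$ is at least $\dim V^G$. Consider the maps, with entries in $\C[z,z^{-1}]$,
$$V_0\xrightarrow{\ A\ }\bigoplus_i\bigl(V_{\alpha_i}\oplus V_{-\alpha_i}\bigr)\xrightarrow{\ B\ }\bigoplus_{i,j}V_{\alpha_i-\alpha_j},$$
$$A(u)=(E_iu,F_iu)_i,\qquad B\bigl((a_i,b_i)_i\bigr)=(E_ib_j-F_ja_i)_{i,j}.$$
Lemma \ref{le:commute} says that $BA=0$.

At $z=1$ this complex is exact, by the usual argument for Whitehead's lemma. Given $(a_i,b_i)_i$ in the kernel, adjoin to $V$ a vector $v$ of weight $0$, and set $e_iv=a_i$ and $f_iv=b_i$. Then $V\oplus\C v$ is a representation by Lemma \ref{le:serre}. By complete reducibility, $v-u$ is invariant for some $u\in V_0$. Hence $(a_i,b_i)_i=(e_iu,f_iu)_i$.

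Let $D$ be the dimension of the middle term, and let $\rk$ and $\rk_1$ denote rank over $\C(z)$ and rank at $z=1$. We have shown that
$$\rk A+\rk B\le D=\rk_1A+\rk_1B.$$
Specialization cannot increase rank, so $\rk A=\rk_1A$. The kernel of $A$ over $\C(z)$ therefore has dimension $\dim V^G$. Clearing denominators in a basis gives that many independent elements of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{th:deform}}
Define $T$ on words by
$$T(x_1,x_2,\dots,x_m)=z^{(x_1,2\rho)}\,(x_2,\dots,x_m,x_1).$$
Then $T^m=1$ in weight $0$, and $T=\sigma$ at $z=1$. We must show that $T$ maps $M(\vlambda)$ into $M(\vlambda^{(1)})$, and compute it at $z=0$.

Let $u\in M(\vlambda)$. Expand $u$ along the first factor, defining vectors $u_\nu$ of weight $-\nu$, for $\nu\in W\lambda_1$, by
\begin{equation}\label{eq:expand}
u=\sum_\nu z^{(\lambda_1-\nu,\rho)}\,v_\nu\otimes u_\nu,\qquad\text{so that}\qquad Tu=\sum_\nu z^{(\lambda_1+\nu,\rho)}\,u_\nu\otimes v_\nu.
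\end{equation}
Taking the coefficient of $v_\nu$ in the first factor of $E_iu=0$ gives
\begin{equation}\label{eq:rec}
E_iu_\nu=\begin{cases}-u_{\nu-\alpha_i}&\text{if }\pair{\nu,\alpha_i^\vee}=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The coefficient of $v_\nu$ in the last factor of $E_iTu$ is $z^{(\lambda_1+\nu,\rho)}E_iu_\nu$, plus
$$z^{(\lambda_1+\nu-\alpha_i,\rho)}\,z^{(\alpha_i-\nu,\alpha_i)}\,u_{\nu-\alpha_i}=z^{(\lambda_1+\nu,\rho)}\,u_{\nu-\alpha_i}$$
when $\pair{\nu,\alpha_i^\vee}=1$. So \eqref{eq:rec} also says that $E_iTu=0$.

Next, every $u_\nu$ is polynomial. This is clear for $\nu=\lambda_1$. Every other $\nu$ is reached from $\lambda_1$ by steps $\nu\mapsto\nu-\alpha_i$ with $\pair{\nu,\alpha_i^\vee}=1$. At such a step, \eqref{eq:rec} gives $E_i^2u_\nu=0$, so Lemma \ref{le:limit}(3) carries polynomiality from $u_\nu$ to $u_{\nu-\alpha_i}$. The exponent $(\lambda_1+\nu,\rho)=(\nu-w_0\lambda_1,\rho)$ in \eqref{eq:expand} is a nonnegative integer, and it is zero only for $\nu=w_0\lambda_1$. Hence $Tu\in M(\vlambda^{(1)})$, and
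$$\overline{Tu}=\bar u_{w_0\lambda_1}\otimes v_{w_0\lambda_1}.$$

Finally, by \eqref{eq:rec} and Lemma \ref{le:limit}(1), each move $(\nu,x)\mapsto(\nu-\alpha_i,\te_ix)$ multiplies the number $\bar u_\nu(x)$ by $-1$. Following the moves of Lemma \ref{le:moves}, we obtain
$$\overline{Tu}\bigl(R(\vmu)\bigr)=(-1)^{\pair{\lambda_1,2\rho^\vee}}\,\bar u(\vmu)\qquad\text{for all }\vmu\in P(\vlambda).$$
By Proposition \ref{pr:fibres}, $\bar u$ is an arbitrary element of $\C P(\vlambda)$, so $R$ is injective. It is then bijective by \eqref{eq:dim}, and the formula says that $T$ specializes to $(-1)^{\pair{\lambda_1,2\rho^\vee}}R$. Since $T^m=1$, we also get $R^m=1$. \qed

\section{The sieving polynomial}\label{se:fusion}

\subsection{Fusion products}
Choose distinct complex numbers $c_1,\dots,c_m$. Let $Xt^n\in\fg[t]$ act on $V(\vlambda)$ by $\sum_kc_k^nX^{(k)}$, where $X^{(k)}$ is $X$ acting on the $k$-th factor. Put $v=v_{\lambda_1}\otimes\cdots\otimes v_{\lambda_m}$, and let $\cF_n$ be the span of the vectors
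$$(X_1t^{n_1})\cdots(X_st^{n_s})\,v,\qquad n_1+\cdots+n_s\le n.$$
The $\cF_n$ are $G$-submodules. They exhaust $V(\vlambda)$, because Lagrange interpolation realizes each $X^{(k)}$ by an element of $\fg[t]$. The \textit{fusion product} \cite{FeL} is $\bigoplus_n\cF_n/\cF_{n-1}$, with $\cF_{-1}=0$, and
$$f_\vlambda(q)=\sum_{n\ge0}\dim(\cF_n/\cF_{n-1})^G\,q^n.$$
The following known results show that $f_\vlambda$ is independent of the $c_k$ and agrees with the geometric definition in \cite{FK}.

\begin{theorem}\label{th:quoted}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{FoL}, \cite[Corollary B]{Nao})} For all distinct $c_1,\dots,c_m$, the fusion product is isomorphic, as a graded $\fg[t]$-module, to the local Weyl module of highest weight $|\vlambda|$.
\item \textup{(\cite[\S15]{Nak}, \cite[Theorem 1.2]{KN})} Let $G$ be simply-laced, and write $|\vlambda|=\sum\bw_i\omega_i=\sum\bv_i\alpha_i$, where the $\omega_i$ are the fundamental weights. The multiplicity of the trivial representation in degree $n$ of this Weyl module is $\dim H^{2n}(IC_0(\cM_0(\bv,\bw)))$. Here $IC_0$ is the $!$-stalk at $0$ of the IC sheaf of the affine quiver variety $\cM_0(\bv,\bw)$.
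\end{enumerate}
\end{theorem}

The references for (1) treat fusion products of local Weyl modules, and the local Weyl module of a minuscule weight $\lambda$ is $V(\lambda)$. Both statements pass from simple to semisimple $\fg$ by taking tensor products.

\begin{proof}[Proof of Theorem \ref{th:trace}]
Following Fontaine and Kamnitzer, we choose the points compatibly with rotation. Take $c_{a+b\ell}=a\zeta^b$ for $1\le a\le\ell$ and $0\le b<r$. These are distinct, and $c_{k+\ell}=\zeta c_k$ with indices modulo $m$. Since $\sigma^\ell X^{(k)}=X^{(k-\ell)}\sigma^\ell$, we have
$$\sigma^\ell\circ Xt^n=\zeta^n\,Xt^n\circ\sigma^\ell.$$
Also $\sigma^\ell v=v$. So $\sigma^\ell$ preserves each $\cF_n$ and acts on $\cF_n/\cF_{n-1}$ by $\zeta^n$. Taking $G$-invariants is exact, and the trace formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The endomorphism $T^{\ell d}$ of the free module $M(\vlambda)$ has a trace in $\C[z]$. Since $T^{\ell r}=1$, every value of this polynomial is a sum of $|P(\vlambda)|$ roots of unity of order dividing $r$. It thus takes finitely many values, so it is constant.

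Put $N=\pair{\lambda_1+\cdots+\lambda_\ell,2\rho^\vee}$. Comparing $z=0$ with $z=1$, Theorems \ref{th:deform} and \ref{th:trace} give
$$(-1)^{Nd}\,\bigl|\{\vmu\in P(\vlambda):R^{\ell d}(\vmu)=\vmu\}\bigr|=f_\vlambda(\zeta^d).$$
Now $\pair{|\vlambda|,\rho^\vee}=rN/2$ is an integer, because $|\vlambda|$ is in the root lattice. If $N$ is even, then $\zeta^{rN/2}=1$. If $N$ is odd, then $r$ is even and $\zeta^{rN/2}=-1$. In both cases $(-1)^{Nd}=(\zeta^d)^{\pair{|\vlambda|,\rho^\vee}}$, which proves the theorem. \qed

\section{The case of $SL_n$}

\subsection{An example}
Take $G=SL_2$ and $m=4$, with $(\alpha_1,\alpha_1)=2$, and write $\pm$ for the weights of $\C^2$. Then $M(\vlambda)$ has the basis
\begin{align*}
a&=({+}{-}{+}{-})-z\,({+}{-}{-}{+})-z\,({-}{+}{+}{-})+z^2\,({-}{+}{-}{+}),\\
b&=({+}{+}{-}{-})-z\,({+}{-}{+}{-})-z\,({-}{+}{-}{+})+z^2\,({-}{-}{+}{+}),
\end{align*}
and $Ta=-b$, $Tb=-a$. At $z=0$ we see the two minuscule Littelmann paths, which $R$ exchanges. Here $f_\vlambda(q)=q^2+q^4$, and the sieving polynomial $q^4+q^6$ takes the values $2,0,2,0$ at successive powers of $\zeta$.

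\subsection{Tableaux}
Let $G=SL_n$ and $\lambda_k=\omega_{i_k}$, where $1\le i_k\le n$, $\omega_n=0$ and $\sum i_k=nb$. Put $\gamma=(i_1,\dots,i_m)$. Recording the columns in which each entry occurs identifies $P(\vlambda)$ with the semistandard tableaux of shape $(n^b)$ and content $\gamma$. Formula \eqref{eq:R} becomes the local rule for jeu de taquin \cite{vL}, so $R$ is promotion. By Chari and Loktev \cite{CL}, $f_\vlambda$ is the Kostka--Foulkes polynomial $K_{(n^b),\gamma}$. Since $\pair{\omega_j,2\rho^\vee}=j(n-j)$, Theorem \ref{th:main} contains Rhoades' theorem for fixed content, with the power of $q$ found in \cite{FK}.

\begin{corollary}
Suppose that $\gamma$ is invariant under cyclic shift by $\ell$. Then the $\ell$-th power of promotion on semistandard tableaux of shape $(n^b)$ and content $\gamma$ exhibits the cyclic sieving phenomenon, with polynomial $q^{\frac12\sum_ki_k(n-i_k)}K_{(n^b),\gamma}(q)$.
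\end{corollary}

\begin{thebibliography}{[AAAA]}

\bibitem[CL]{CL}
V. Chari, S. Loktev, Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$, \emph{Adv. Math.} \textbf{207} (2006), 928--960.

\bibitem[FeL]{FeL}
B. Feigin, S. Loktev, On generalized Kostka polynomials and the quantum Verlinde rule, \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{194} (1999), 61--79.

\bibitem[FK]{FK}
B. Fontaine, J. Kamnitzer, Cyclic sieving, rotation, and geometric representation theory, \emph{Selecta Math. (N.S.)} \textbf{20} (2014), 609--625; \mbox{arXiv:1212.1314}.

\bibitem[FoL]{FoL}
G. Fourier, P. Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, \emph{Adv. Math.} \textbf{211} (2007), 566--593.

\bibitem[H]{H}
J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[KT]{KT}
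J. Kamnitzer, P. Tingley, The crystal commutor and Drinfeld's unitarized $R$-matrix, \emph{J. Algebraic Combin.} \textbf{29} (2009), 315--335; \mbox{arXiv:0707.2248}.

\bibitem[K]{K}
M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} \textbf{63} (1991), 465--516.

\bibitem[KN]{KN}
R. Kodera, K. Naoi, Loewy series of Weyl modules and the Poincar\'e polynomials of quiver varieties, \emph{Publ. Res. Inst. Math. Sci.} \textbf{48} (2012), 477--500; \mbox{arXiv:1103.4207}.

\bibitem[vL]{vL}
M. van Leeuwen, An analogue of jeu de taquin for Littelmann's crystal paths, \emph{S\'em. Lothar. Combin.} \textbf{41} (1998), Art. B41b.

\bibitem[L]{L}
G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Nak]{Nak}
H. Nakajima, Quiver varieties and finite dimensional representations of quantum affine algebras, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 145--238.

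\bibitem[Nao]{Nao}
K. Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type, \emph{Adv. Math.} \textbf{229} (2012), 875--934; \mbox{arXiv:1012.5480}.

\bibitem[RSW]{RSW}
V. Reiner, D. Stanton, D. White, The cyclic sieving phenomenon, \emph{J. Combin. Theory Ser. A} \textbf{108} (2004), 17--50.

\bibitem[R]{R}
B. Rhoades, Cyclic sieving, promotion, and representation theory, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010), 38--76.

\bibitem[W1]{W1}
B. W. Westbury, Invariant tensors and the cyclic sieving phenomenon, \emph{Electron. J. Combin.} \textbf{23} (2016), no.~4, P4.25; \mbox{arXiv:0912.1512}.

\bibitem[W2]{W2}
B. W. Westbury, Interpolating between promotion and the long cycle; \mbox{arXiv:1906.07146}.

\end{thebibliography}
\end{document}
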